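# An elementary proof of the sharp order in Erdős's minimum-area problem for lemniscates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least area of $\{|p|<1\}$, over monic polynomials of degree $n$ with zeros in the closed unit disk or on the unit circle, has order $1/\log n$. We give a short, self-contained proof of this and of the normality of the minimizers. The upper bound comes from an explicit polynomial, built from an iterate of $z+z^2$. Only textbook complex analysis is used.

## 1. Introduction

Let $\mathbb D$ be the open unit disk and $\mathbb T$ the unit circle. Let $\mathcal P_n(K)$ be the set of monic polynomials of degree $n$ with all zeros in $K$, and put
$$
\Lambda_p=\{z\in\mathbb C:|p(z)|<1\},\qquad 
\kappa_n(K)=\inf_{p\in\mathcal P_n(K)}\operatorname{Area}\Lambda_p .
$$

**Theorem.** *There are absolute constants $c,C>0$ such that, for every $n\ge3$,*
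$$
\frac{c}{\log n}\le\kappa_n(\overline{\mathbb D})\le\kappa_n(\mathbb T)\le\frac{C}{\log n}.
$$
*Moreover, if $p_n$ minimizes $\operatorname{Area}\Lambda_p$ over $\mathcal P_n(\mathbb T)$, then for every $0<r<1$ there is $n_r$ such that $\sup_{|z|\le r}|p_n(z)|\le e$ for $n\ge n_r$. Hence every sequence of such minimizers is locally bounded, and normal, in $\mathbb D$.*

### Previous results

The problem is due to Erdős; see [EHP]. Pommerenke [Po] proved the lower bound $cn^{-4}$, and Wagner [Wag] proved the upper bound $C_\varepsilon(\log\log n)^{-1/2+\varepsilon}$. Krishnapur, Lundberg and Ramachandran [KLR] obtained the bounds $c/\log n$ and $C/\log\log n$. Their lower bound combines a "zero-pushing" lemma with an area inequality of Nazarov, Polterovich and Sodin [NPS].

Pendyala [Pe] completed the Theorem by proving the upper bound and the normality statement. His is the only earlier proof known to me. It builds an analytic keyhole domain and obtains a separating polynomial from a Harnack chain and Gaier's theorem on Faber polynomials. It then represents the real part of this polynomial as a logarithmic potential, and discretizes the measure by an analytic midpoint rule. The lower bound is quoted from [KLR], and normality is deduced from [NPS].

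### What is new

The contribution of this paper is a simpler proof.

1. **The separating polynomial is an iterate of $z+z^2$** (Lemma 1). This removes the keyhole, the conformal map, the Harnack chain and the Faber polynomials.
2. **Nothing is discretized.** The competitor is $q(z)+z^nq(1/z)$ for an explicit $q$. It is automatically monic of degree $n$, with all zeros on $\mathbb T$.
3. **Zero-pushing is replaced by the inequality $|z-a|\le|1-\bar az|$.** The lower bound and normality then follow together from the area inequality of [NPS] (Section 3).
4. **That area inequality is proved directly**, from the three-circles theorem and the Poisson–Jensen formula (Section 4).

Section 2 alone replaces Sections 2–4 of [Pe]. Section 4 and the lower bound in Section 3 prove what [Pe] takes from the literature. We also obtain slightly more than normality: the minimizers satisfy $p_n/p_n(0)\to1$ locally uniformly in $\mathbb D$. No attempt is made to obtain good constants.

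### Borrowed ideas

Confining the lemniscate to a thin strip and a thin annulus is the strategy of [Wag], [KLR] and [Pe]. Polynomials with properties like those in Lemma 1 were obtained in [NPS, §6] by truncating an entire function. Our invariant region is suggested by the Fatou coordinate at a parabolic fixed point [Mi, §10]. Adding a polynomial to its shifted reciprocal is a classical way to put zeros on $\mathbb T$; see [LS].

In Section 4, the decomposition into logarithmically many annuli follows [NPS]; see [Wan] for higher dimensions. Comparing a function with an exponential near a point of maximum modulus is the Wiman–Valiron idea [Ha]. A related comparison is used for the inradius of lemniscates in [GQ].

## 2. The upper bound

Let $f(z)=z+z^2$, and let $f^k$ denote its $k$-th iterate. For an integer $k\ge4$ put
$$
Q(z)=f^k\!\left(\frac{2(1+z)}{k}\right),\qquad d=2^k,\qquad H=2^d,\qquad 
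S=\left\{z\in\overline{\mathbb D}:|\operatorname{Im}z|<\frac{72}{k}\right\}.
$$
Then $Q$ is a polynomial of degree $d$ with nonnegative coefficients, and $\operatorname{Area}S\le288/k$.

**Lemma 1.** *We have*

(a) $|Q|\le H-1$ *on* $\overline{\mathbb D}$;

(b) $Q(0)>1$;

(c) $|Q|<\frac12$ *on* $\overline{\mathbb D}\setminus S$.

*Proof.* (a) For $x\ge0$ we have $1+f(x)\le(1+x)^2$. Hence, on $\overline{\mathbb D}$,
$$
1+|Q|\le1+Q(1)\le(1+4/k)^d\le H .
$$

For (b) and (c) we use the identity
$$
\frac1{f(\zeta)}=wv=w-v,\qquad\text{where } w=\frac1\zeta,\quad v=\frac1{1+\zeta}. \tag{1}
$$

(b) The numbers $x_j=f^j(2/k)$ are positive and increasing. If $Q(0)=x_k\le1$, then (1) gives $1/x_{j+1}\le1/x_j-\frac12$ for all $j<k$. Thus $1/x_k\le k/2-k/2=0$, which is absurd.

(c) Taking arguments in $(0,\pi)$ on the upper half-plane, let
$$
\Omega=\{w:\ \operatorname{Im}w>0,\ \ \operatorname{Im}w+2\arg w\ge9\}.
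$$
Suppose that $w=1/\zeta\in\Omega$. Then $\operatorname{Im}w>9-2\pi>2$, so $|\zeta|<\frac12$ and $\operatorname{Im}\zeta<0$. Hence $|v|<2$ and $\operatorname{Im}v>0$. In particular, $1/f(\zeta)=w-v$ lies in the upper half-plane.

By (1), passing from $w$ to $1/f(\zeta)$ increases the argument by $\arg v$, and decreases the imaginary part by
$$
\operatorname{Im}v=|v|\sin(\arg v)\le2\arg v .
$$
So $1/f(\zeta)\in\Omega$. By induction $1/f^k(\zeta)\in\Omega$, and therefore $|f^k(\zeta)|<\frac12$.

This applies whenever $\operatorname{Im}(1/\zeta)\ge9$. By conjugation, $|f^k(\zeta)|<\frac12$ whenever $|\operatorname{Im}(1/\zeta)|\ge9$. Finally, if $z\in\overline{\mathbb D}\setminus S$ and $\zeta=2(1+z)/k$, then
$$
\left|\operatorname{Im}\frac1\zeta\right|=\frac{k\,|\operatorname{Im}z|}{2|1+z|^2}\ge\frac{72}{8}=9. \qquad\square
$$

**Proof of the upper bound.** For every $p\in\mathcal P_n(\mathbb T)$ we have $\Lambda_p\subset2\mathbb D$, so we may assume $n\ge256$. Take $k=\lfloor\frac12\log_2n\rfloor$, so that $k\ge4$ and $d\le\sqrt n$. Define
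$$
q(z)=\frac{H-Q(z)}{H-Q(0)},\qquad P(z)=q(z)+z^nq(1/z).
$$
Lemma 1 gives $1\le H-Q(0)<H-1$, and then
$$
|q|\ge\frac1H\ \text{ on }\overline{\mathbb D},\qquad 
|q|\ge\frac{H-\frac12}{H-1}\ \text{ on }\overline{\mathbb D}\setminus S. \tag{2}
$$

Since $q(0)=1$ and $d<n$, the polynomial $P$ is monic of degree $n$. The function $z^dq(1/z)/q(z)$ is holomorphic near $\overline{\mathbb D}$. It has modulus $1$ on $\mathbb T$, because $q$ has real coefficients. By the maximum principle,
$$
|P(z)|\ge\bigl(1-|z|^{n-d}\bigr)\,|q(z)|>0\qquad(z\in\mathbb D). \tag{3}
$$
Since $P(z)=z^nP(1/z)$, there are no zeros in $|z|>1$ either. Thus $P\in\mathcal P_n(\mathbb T)$.

Define $\rho\in(0,1)$ by $\rho^{n-d}=1/(2H)$. If $|z|\le\rho$ and $z\notin S$, then (2) and (3) give
$$
|P(z)|\ge\frac{(H-\frac12)^2}{H(H-1)}>1 .
$$
They also give $|P|\ge1/(2H)$ on the whole disk $|z|\le\rho$. So for $|z|\ge1/\rho$,
$$
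|P(z)|=|z|^n|P(1/z)|\ge\frac{\rho^{-n}}{2H}>1 .
$$
Therefore $\Lambda_P\subset S\cup\{\rho<|z|<1/\rho\}$. Since $\log(1/\rho)=\frac{(d+1)\log2}{n-d}=O(n^{-1/2})$, we conclude that
$$
\kappa_n(\mathbb T)\le\operatorname{Area}\Lambda_P\le\frac{288}{k}+O(n^{-1/2})\le\frac{C}{\log n}. \qquad\square
$$

The middle inequality of the Theorem holds because $\mathcal P_n(\mathbb T)\subset\mathcal P_n(\overline{\mathbb D})$.

## 3. The lower bound and normality

For $F$ holomorphic in $\mathbb D$, write $M(s)=\max_{|z|\le s}|F(z)|$. We use the following form of [NPS, Theorem 2.2], which is proved in Section 4.

**Proposition 2.** *Let $F\not\equiv0$ be holomorphic in $\mathbb D$, with $F(0)=0$. Let $0<r<R<1$, and define $\beta$ by $M(R)=(R/r)^\beta M(r)$. Then $\beta\ge1$ and*
$$
\operatorname{Area}\{z\in\mathbb D:\operatorname{Re}F(z)<0\}\ge\frac{c_0r^2}{1+\log\beta},
$$
*where $c_0>0$ is an absolute constant.*

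Given $p(z)=\prod_j(z-a_j)\in\mathcal P_n(\overline{\mathbb D})$, put
$$
g(z)=\prod_j(1-\bar a_jz),\qquad F(z)=\sum_j\log(1-\bar a_jz)\qquad(z\in\mathbb D),
$$
with principal logarithms. Then $g=e^F$ and $F(0)=0$. The identity
$$
|1-\bar az|^2-|z-a|^2=(1-|a|^2)(1-|z|^2)
$$
and the power series of the logarithm give, respectively,
$$
|p|\le|g|=e^{\operatorname{Re}F}\ \text{ in }\mathbb D,\qquad M(s)\le n\log\frac1{1-s}. \tag{4}
$$
If $F\equiv0$, then $p=z^n$ and $\Lambda_p=\mathbb D$, and both conclusions below are trivial. Otherwise, (4) and Proposition 2 give
$$
\operatorname{Area}\Lambda_p\ge\frac{c_0r^2}{1+\log\beta} \tag{5}
$$
for every choice of $0<r<R<1$.

**Proof of the lower bound.** Take $r=\frac14$ and $R=\frac12$, and put $\mu=M(\frac14)$. We claim that
$$
M(\tfrac12)\le n2^{n+2}\mu .
$$
If $\mu\ge2^{-n-2}$, this holds because $M(\frac12)\le n$ by (4).

If $\mu<2^{-n-2}$, then $|g-1|=|e^F-1|\le2\mu$ for $|z|\le\frac14$. Since $\deg g\le n$, the maximum principle applies to $(g-1)/z^n$ in $|z|\ge\frac14$. It gives $|g-1|\le2^{n+1}\mu<\frac12$ on the circle $|z|=\frac12$, and hence inside it. On that disk $F$ is therefore the principal logarithm of $g$, and $|F|\le2|g-1|\le2^{n+2}\mu$. This proves the claim.

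Since $n2^{n+2}\le2^{3n}$, the claim gives $\beta\le3n$. Now (5) yields $\operatorname{Area}\Lambda_p\ge c/\log n$ for $n\ge3$. $\square$

**Proof of normality.** Fix $0<r<1$ and let $R=(1+r)/2$. Suppose that $p\in\mathcal P_n(\overline{\mathbb D})$ satisfies $\operatorname{Area}\Lambda_p\le C/\log n$. By Section 2, every minimizer does. Then (5) gives $\beta\ge n^\gamma/e$, where $\gamma=c_0r^2/C$. By (4),
$$
M(r)=\Bigl(\frac rR\Bigr)^{\beta}M(R)\le\Bigl(\frac rR\Bigr)^{n^\gamma/e}\,n\log\frac1{1-R}.
$$
The right side tends to $0$ as $n\to\infty$. Hence $\sup_{|z|\le r}|p|\le e^{M(r)}\le e$ for all $n\ge n_r$, where $n_r$ depends only on $r$. For $n<n_r$ we have $|p|\le2^{n_r}$ in $\mathbb D$. So the minimizers are locally bounded, and Montel's theorem gives normality. $\square$

The same argument covers minimizers over $\mathcal P_n(\overline{\mathbb D})$. When the zeros lie on $\mathbb T$ we have $p/p(0)=e^F$, so it also shows that $p_n/p_n(0)\to1$ locally uniformly in $\mathbb D$.

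## 4. Proof of Proposition 2

We first show that a function which grows like $e^{\lambda w}$, with $\lambda$ large, has negative real part on a fixed proportion of the disk $B=\{|w|<\frac12\}$. Integrals over $B$ are with respect to area.

**Lemma 3.** *Let $\lambda>0$, and let $h$ be holomorphic near $\overline{\mathbb D}$, with $h(0)\ne0$ and*
$$
|h(w)|\le|h(0)|\,e^{\lambda\operatorname{Re}w+\lambda/32}\qquad(|w|\le1).
$$
*Then the set $E=\{w\in B:\operatorname{Re}h(w)<0\}$ has area at least $\frac\pi{16}\left(1-\frac8\lambda\right)$.*

*Proof.* Let $G(w)=e^{-\lambda w-\lambda/32}h(w)/h(0)$. Then $|G|\le1$ on $\overline{\mathbb D}$ and $G(0)=e^{-\lambda/32}$. The differentiated Poisson–Jensen formula is
$$
\frac{G'(w)}{G(w)}=\int_0^{2\pi}\frac{2e^{i\theta}}{(e^{i\theta}-w)^2}\log|G(e^{i\theta})|\,\frac{d\theta}{2\pi}
+\sum_a\frac{1-|a|^2}{(w-a)(1-\bar aw)},
$$
where $a$ runs over the zeros of $G$ in $\mathbb D$, with multiplicity.

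For $w\in B$, the kernel in the integral has modulus at most $8$, and $B$ has area $\pi/4$. Also $|1-\bar aw|\ge\frac12$ and $\int_B|w-a|^{-1}\le\int_B|w|^{-1}=\pi$. So the modulus of the term indexed by $a$ has integral over $B$ at most $2\pi(1-|a|^2)\le4\pi\log(1/|a|)$. Therefore
$$
\int_B\left|\frac{h'}h-\lambda\right|=\int_B\left|\frac{G'}G\right|
\le4\pi\left(\int_0^{2\pi}\log\frac1{|G(e^{i\theta})|}\,\frac{d\theta}{2\pi}+\sum_a\log\frac1{|a|}\right)
=\frac{\pi\lambda}8, \tag{6}
$$
since the bracket equals $\log(1/|G(0)|)=\lambda/32$ by Jensen's formula.

Let $\sigma(\varphi)=-1$ if $\cos\varphi<0$, and $\sigma(\varphi)=1$ otherwise. The integral of $\sigma$ over any interval has modulus at most $\pi$. All but finitely many vertical chords of $B$ avoid the zeros of $h$. On such a chord, a continuous branch $\varphi(y)=\arg h(x+iy)$ satisfies $\varphi'=\operatorname{Re}(h'/h)$, and substitution gives $\int\sigma(\varphi)\varphi'\,dy\le\pi$. Integrating over $-\frac12<x<\frac12$, we get
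$$
\int_B\sigma(\arg h)\operatorname{Re}\frac{h'}h\le\pi .
$$
Together with (6), this gives
$$
\lambda\left(\frac\pi4-2\operatorname{Area}E\right)=\lambda\int_B\sigma(\arg h)\le\pi+\frac{\pi\lambda}8 ,
$$
which rearranges to the assertion. $\square$

**Proof of Proposition 2.** By the three-circles theorem, $m(t)=\log M(e^t)$ is convex for $t<0$. By the maximum principle for $F(z)/z$, the function $m(t)-t$ is nondecreasing. The slope of the chord of $m$ over $[\log r,\log R]$ is $\beta$. So the right derivative $m'$ is nondecreasing, and
$$
1\le m'(t)\le\beta\qquad(t\le\log r).
$$

Put $b=33/32$ and $J=1+\lfloor\log_b\beta\rfloor\le1+33\log\beta$. Partition $I=[\log r-530,\ \log r]$ into the intervals
$$
I_j=\{t\in I:\ b^j\le m'(t)<b^{j+1}\},\qquad 0\le j<J,
$$
some of which may be empty. Let $2\delta_j$ be the length of $I_j$. Since $\sum_j\delta_j=265$ and $\sum_{j\ge0}8b^{-j}=264$, we have
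$$
\sum_{j<J}(\delta_j-8b^{-j})_+\ge1, \tag{7}
$$
where $x_+=\max(x,0)$.

Consider an index $j$ with $\delta_j>8b^{-j}$. Let $t_j$ be the midpoint of $I_j$. Choose $z_j$ with $|z_j|=e^{t_j}$ and $|F(z_j)|=M(e^{t_j})$, and set
$$
h(w)=F(z_je^{\delta_jw}),\qquad\lambda=b^j\delta_j .
$$
The function $h$ is holomorphic near $\overline{\mathbb D}$, because $t_j+\delta_j\le\log r<0$. On $I_j$ we have $|m'-b^j|\le b^j/32$. Hence, for $|w|\le1$,
$$
\log\left|\frac{h(w)}{h(0)}\right|\le m(t_j+\delta_j\operatorname{Re}w)-m(t_j)\le\lambda\operatorname{Re}w+\frac\lambda{32},
$$
so Lemma 3 applies.

Since $\delta_j\le265$, the map $w\mapsto z_je^{\delta_jw}$ is at most $43$-to-one on $B$. Its Jacobian there is at least $(e^{-530}r\delta_j)^2$, and it sends $B$ into the annulus $\{z:\log|z|\in I_j\}$. So the part of $\{\operatorname{Re}F<0\}$ in this annulus has area at least
$$
c_1r^2\delta_j^2\left(1-\frac8{b^j\delta_j}\right)\ge c_1r^2(\delta_j-8b^{-j})^2,
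$$
where $c_1>0$ is an absolute constant.

The annuli are disjoint. Summing over $j$, and using the Cauchy–Schwarz inequality and (7), we obtain
$$
\operatorname{Area}\{z\in\mathbb D:\operatorname{Re}F(z)<0\}\ge c_1r^2\sum_{j<J}(\delta_j-8b^{-j})_+^2\ge\frac{c_1r^2}{J}\ge\frac{c_1r^2}{33(1+\log\beta)} .
$$
This proves Proposition 2 and completes the proof of the Theorem. $\square$
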